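\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[letterpaper,textwidth=6in,textheight=8.5in,centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dS}{\delta_S}
\newcommand{\dR}{\delta_R}
\newcommand{\E}{\mathcal E}

\title[Composite waves without heat conduction: a short proof]
{A short proof of the stability of a rarefaction-viscous shock composite wave
for the compressible Navier-Stokes equations with zero heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Li, Wu and Xu recently showed that a weak rarefaction wave superposed
with a weak viscous shock is stable for a one-dimensional viscous ideal gas
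without heat conduction. We give a short, self-contained proof of their
theorem. The $L^2$ estimate uses an energy for the pressure and velocity in
which the entropy is only a coefficient. The entropy is measured by its
variation in time along each particle path, and in this norm its effect on the
other two unknowns is an error term. The derivative estimates then reduce to
those for a linear system with constant coefficients. The argument also
improves the exponent of the wave strength in the stability bound from $1/8$
to the optimal value $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian coordinates, a one-dimensional viscous gas which does not
conduct heat obeys
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0, & x\in\R,\ t>0,\\
u_t+p_x=\left(\mu\frac{u_x}{v}\right)_x,\\
E_t+(pu)_x=\left(\mu\frac{uu_x}{v}\right)_x.
\end{cases}
\end{equation}
The constant $\mu>0$ is the viscosity, $v$ is the specific volume, $u$ is the
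velocity, and $E=e+u^2/2$. The gas is ideal and polytropic, so that its
pressure $p$, entropy $s$ and internal energy $e$ are related by
\[
p=Av^{-\gamma}\exp\Big(\frac{\gamma-1}{R}s\Big),\qquad
e=\frac{pv}{\gamma-1}+\mathrm{const},\qquad A,R>0,\quad\gamma>1.
\]
We take $U=(p,u,s)$ as the unknown and prescribe
\begin{equation}\label{data}
U(0,x)=U_0(x)\longrightarrow U_\pm=(p_\pm,u_\pm,s_\pm)
\qquad\text{as }x\to\pm\infty .
\end{equation}
The question is whether $U$ follows, for large times, the wave pattern that
solves the Riemann problem for the Euler equations with end states $U_\pm$.

Much is known under other forms of dissipation. For barotropic gases and for
viscous conservation laws, the stability of single shocks and rarefactions
goes back to \cite{MN85,Good,MN86}. Kang, Vasseur and Wang treated their
superposition by the method of $a$-contraction with shifts, first for
barotropic gases \cite{KVW23} and then for viscous heat-conducting gases
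\cite{KVW25}. Composite waves for heat conduction without viscosity are studied
in \cite{FM,GLWX1}. All these systems satisfy the Shizuta-Kawashima condition
\cite{SK}.

System \eqref{NS} does not, because nothing damps the entropy; see
\cite{Liu}. For this system Liu and Zeng \cite{LZ} analyzed solutions near a
constant state, and Hu and Yin \cite{HY} proved the stability of rarefaction
waves. Shocks were reached only in the recent work of Guo, Li, Wu and Xu
\cite{GLWX}, on the superposition of a rarefaction and a viscous shock. Their
proof, the only one we know of, carries out a relative entropy estimate in the
variables $(v,u,\theta)$, where $\theta$ is the temperature, and transfers it
to $(p,u,s)$. It then closes the derivative estimates through a loop involving
the effective viscous flux and three transport lemmas. The purpose of this
paper is to prove their theorem by a much shorter argument.

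\subsection{Riemann problem for the inviscid system}\label{sub:riemann}

For $\mu=0$, the characteristic speeds of \eqref{NS} are
$\lambda_1=-\sqrt{\gamma p/v}$, $\lambda_2=0$ and $\lambda_3=-\lambda_1$.
We assume that the Riemann solution has two waves, separated by a state $U_m$.
The first is a 1-rarefaction wave $U^r(x/t)$ from $U_-$ to $U_m$. Across it,
$s$ is constant and $du=-\lambda_1\,dv$, and $\lambda_1(U^r)=x/t$ inside the
fan. The second is a 3-shock from $U_m$ to $U_+$, whose speed $\sigma>0$
satisfies the Rankine-Hugoniot conditions
\begin{equation}\label{RH}
\sigma[v]=-[u],\qquad \sigma[u]=[p],\qquad \sigma[E]=[pu].
\end{equation}
The strengths are
\[
\dR=u_m-u_-\ge0,\qquad \dS=u_m-u_+\ge0,\qquad \delta=\dR+\dS .
\]
Let $U^S(x-\sigma t)$ be the traveling wave of \eqref{NS} from $U_m$ to $U_+$,
normalized by $u^S(0)=(u_m+u_+)/2$. Given a shift $X(t)$, the composite wave is
\begin{equation}\label{composite}
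\widetilde U(t,x)=(\widetilde p,\widetilde u,\widetilde s)(t,x)
=U^r(x/t)+U^S(x-\sigma t-X(t))-U_m .
\end{equation}

\subsection{The main results}

By a \emph{strong solution} on $[0,T]$ we mean a solution with $\inf p>0$,
$U-U_0\in C([0,T];H^1(\R))$ and $u_{xx}\in L^2(0,T;L^2(\R))$.

\begin{theorem}\label{thm}
Given $U_-$ with $p_->0$, there are $\delta_0,\varepsilon_0,C>0$ with the
following property. Let $U_+$ be as in Subsection \ref{sub:riemann}, with
$\delta\le\delta_0$, and suppose that
\[
\varepsilon:=\sum_\pm\|U_0-U_\pm\|_{L^2(\R_\pm)}+\|U_{0x}\|_{L^2(\R)}
\le\varepsilon_0 .
\]
Then \eqref{NS}-\eqref{data} has a unique global strong solution, and there is
a shift $X\in C^1([0,\infty))$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\|(U-\widetilde U)(t)\|_{L^2(\R)}+\|U_x(t)\|_{L^2(\R)}
\le C(\varepsilon+\delta^{1/2})$ for every $t>0$;
\item $\|(p-\widetilde p,u-\widetilde u)(t)\|_{L^\infty(\R)}\to0$ as
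$t\to\infty$;
\item $\|(s-\widetilde s)(t)\|_{L^\infty(\R)}\le C(\varepsilon+\delta^{1/2})$
for every $t>0$;
\item $\dot X(t)\to0$ as $t\to\infty$, and hence $X(t)=o(t)$.
\end{enumerate}
In addition, $U-\widetilde U\in C((0,\infty);H^1(\R))$ and
$u_{xx}-u^S_{xx}(x-\sigma t-X(t))\in L^2(0,\infty;L^2(\R))$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{GLWX}, with the bound
$\varepsilon_0+\delta_0^{1/8}$ replaced by $\varepsilon+\delta^{1/2}$. Either
wave may be absent, so the single viscous shock is covered. The constants are
locally uniform in $U_-$, as the scaling in Section \ref{sec:pre} shows.
\end{remark}

\begin{remark}
The exponent $1/2$ in \textup{(i)} cannot be increased. Take $\dR=0$, and let
$U_0$ pass linearly from $U_-$ to $U_+$ on $[-1,1]$, so that
$\varepsilon\le C\delta$. By Lemma \ref{lem:shock}, $u^S$ stays at distance
at least $\delta/4$ from both $u_\pm$ on an interval of length $c/\delta$. Thus
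$u_0$ is at $L^2$ distance at least $c\delta^{1/2}$ from every translate of
$u^S$.
\end{remark}

\subsection{Main difficulties and key ideas of the proof}

The obstacle is that the entropy perturbation $\zeta$ has no dissipation,
although $\zeta$ and $\zeta_x$ appear in the estimates for $p$ and $u$. We deal
with it in three steps.

\medskip
\noindent\textbf{(i) The entropy as a coefficient.}
We do not use the relative entropy of the full system. Our potential energy is
the work needed to bring a particle adiabatically from the pressure of the wave
to its actual pressure. In geophysical fluid dynamics this is known as the
available elastic energy \cite{And,Tai}. It vanishes whenever the two pressures
agree, whatever the entropy is. The $L^2$ estimate therefore involves a
quadratic form in two unknowns, and we never leave the variables $(p,u,s)$.

\medskip
\noindent\textbf{(ii) Integrating first in time.}
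We measure $\zeta$ by the $L^2(\R)$ norm of
\[
Z(x)=|\zeta(0,x)|+|\zeta_x(0,x)|+\int_0^T(|\zeta_t|+|\zeta_{tx}|)(t,x)\,dt .
\]
If $\rho$ is the sum of the absolute slopes of the two waves, then
$\int_0^T\rho(t,x)\,dt\le C\delta$ for each $x$. For the shock, this
observation and the idea of integrating the entropy equation at fixed $x$ come
from \cite{GLWX}. It holds for the rarefaction as well. Once $\|Z\|_{L^2}$ is
part of the \emph{a priori} assumption, every integral of $\zeta^2$ or
$\zeta_x^2$ against $\rho$ is small at once. The norm $\|Z\|_{L^2}$ is itself
recovered by the Cauchy-Schwarz inequality. No transport lemmas and no Gronwall
arguments are needed.

\medskip
\noindent\textbf{(iii) Constant coefficients for the derivatives.}
By (ii), the pressure and velocity perturbations solve the linearization at a
constant state, up to small sources. Two classical energy identities, the first
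of them in the manner of Kanel' \cite{Kan}, give the $H^1$ bound. The effective
viscous flux is not used.

\medskip
The treatment of the shock in (i) is a form of the $a$-contraction method
\cite{KV,KVW23,KVW25}. We take the amplitude of the weight proportional to
$\dS$, as Kwon, Meng and Vasseur \cite{KMV} do for systems with positive
definite viscosity; see \cite{GKV} for inviscid shocks. We also use the
classical fact that the shock profile of \eqref{NS} is explicit (see
\cite{Joh}). All the facts we borrow are proved below.

Section 2 describes the two waves. Section 3 defines the shift, states the
\emph{a priori} estimate, and deduces Theorem \ref{thm} from it. Section 4
contains the $L^2$ estimate, and Section 5 completes the proof of the
\emph{a priori} estimate.

\medskip
\noindent$\bullet$ {\bf Notation.}
We put $\Gamma=\gamma+1$ and $\|\cdot\|=\|\cdot\|_{L^2(\R)}$, and write
$L^j_TH$ for $L^j(0,T;H(\R))$. Integrals with no limits are over $\R$. The
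positive constants $c$, $C$, and those implied by $O(\cdot)$, do not depend on
$\dR$, $\dS$, $T$ or the solution. We always assume that $\delta$ is small.

\section{Preliminaries}\label{sec:pre}

Measure $p,v,u,t,x$ in the units $p_*=\gamma p_-$, $v_-$, $\sqrt{p_*v_-}$,
$t_*=\mu/p_*$ and $t_*\sqrt{p_*/v_-}$, and replace $s$ by
$(\gamma-1)(s-s_-)/R$. Then
\[
\mu=1,\qquad v_-=\gamma p_-=1,\qquad s=\log(\gamma pv^\gamma).
\]
For strong solutions, \eqref{NS} is equivalent to
\begin{equation}\label{sys}
p_t=-\gamma pq+(\gamma-1)q^2,\qquad u_t+p_x=q_x,\qquad
s_t=(\gamma-1)\frac{q^2}{p},
\end{equation}
where $q=u_x/v$ and $v=v(p,s)=(e^s/(\gamma p))^{1/\gamma}$. We shall also use
the equation $v_t=u_x$, which follows from \eqref{sys}.

\subsection{Approximate rarefaction waves}

On the 1-rarefaction curve through $U_-$ we have $s=0$ and
$\lambda_1=-v^{-\Gamma/2}$. Hence the curve can be written
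$U=\mathcal U(\lambda_1)$, with $\mathcal U$ smooth and $du/d\lambda_1>0$.
The number $b=\lambda_1(U_m)+1$ is comparable to $\dR$. Following Matsumura and
Nishihara \cite{MN86}, we set $U^R=\mathcal U(w)$, where
\[
w_t+ww_x=0,\qquad w(0,x)=w_0(x)=-1+\frac{b}{1+e^{-bx}} .
\]
This is a smooth solution of the Euler equations: with $q^R=u^R_x/v^R$,
\begin{equation}\label{euler}
p^R_t=-\gamma p^Rq^R,\qquad u^R_t+p^R_x=0,\qquad v^R_t=u^R_x,\qquad s^R=0 .
\end{equation}

\begin{lemma}\label{lem:rare}
Let $\ell(t)=\dR^2/(1+\dR^2t)$. Then, for $t\ge0$:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $0\le u^R_x\le C\ell$, \ $|U^R_x|+|U^R_{xx}|\le Cu^R_x$, \ and
$\|u^R_{xx}\|_{L^1}\le C\ell$;
\item $u_m-u^R(t,0)\le C\dR e^{-c\dR t}$;
\item $\|U^R-U^r\|\le C\dR^{1/2}$ and $\|U^R-U^r\|_{L^\infty}\le Ct^{-1/2}$,
where $U^r$ is the step function at $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
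We may assume $b>0$. At $x=y+tw_0(y)$ we have
\[
w=w_0(y),\qquad w_x=\frac{w_0'}{1+tw_0'},\qquad
w_{xx}=\frac{w_0''}{(1+tw_0')^3}.
\]
Now $0<w_0'\le b^2$, $|w_0''|\le bw_0'$, and $w_0''$ changes sign once. Hence
$w_x\le C\ell$, $|w_{xx}|\le bw_x$ and $\|w_{xx}\|_{L^1}=2\max w_x$, which gives
(1). The characteristic through $(t,0)$ starts at a point $y\ge t/2$, which
gives (2).

The value $w_0(y)$ is taken by $w$ at $y+tw_0(y)$, and by the centered fan
$w^r=\lambda_1(U^r)$ at $tw_0(y)$. The area between the two graphs is therefore
$\|w-w^r\|_{L^1}=\int|y|w_0'(y)\,dy=2\log2$. Since $|w-w^r|\le b$ and both
functions are $t^{-1}$-Lipschitz in $x$, we obtain (3).
\end{proof}

\subsection{Viscous shock waves}

\begin{lemma}\label{lem:shock}
Let $\dS>0$. The viscous shock exists, and its velocity satisfies
\begin{equation}\label{logistic}
(u^S)'=-\frac\Gamma2(u_m-u^S)(u^S-u_+),\qquad
u_m-u^S(\xi)=\frac{\dS}{1+e^{-\Gamma\dS\xi/2}} .
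\end{equation}
Moreover, $U^S$ is a function of $u^S$ whose first two derivatives are bounded
by $C$, and
\[
\sigma=1+O(\delta),\qquad \frac{dp^S}{du^S}=1+O(\delta).
\]
\end{lemma}

\begin{proof}
Put $d=u^S-u_m$ and $q^S=d'/v^S$. The energy equation can be written
$(pv)_t=-(\gamma-1)(p-q)u_x$. Integrating the three traveling wave equations
from $-\infty$ gives
\[
v^S=v_m-\frac d\sigma,\qquad p^S-q^S=p_m+\sigma d,\qquad
p^Sv^S=p_mv_m+(\gamma-1)\Big(\frac{p_md}{\sigma}+\frac{d^2}2\Big).
\]
The first and third relations define $v^S$ and $p^S$ in terms of $d$. The
second then reads
\[
d'=p^Sv^S-(p_m+\sigma d)v^S
=\Big(\frac{\gamma p_m}\sigma-\sigma v_m\Big)d+\frac\Gamma2d^2 .
\]
By \eqref{RH}, the three relations hold at $U_+$ with $q^S=0$, so $d=-\dS$ is a
root of the right-hand side. Thus $\gamma p_m/\sigma-\sigma v_m=\Gamma\dS/2$.
This gives \eqref{logistic} and $\sigma=1+O(\delta)$. The remaining claims
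follow from $p^S=p_m+\sigma d+\Gamma d(d+\dS)/(2v^S)$.
\end{proof}

From now on, $U^S$ is evaluated at $x-\sigma t-X(t)$, and we set
\[
\beta=-u^S_x\ge0,\qquad \rho=\beta+u^R_x .
\]
Lemmas \ref{lem:rare} and \ref{lem:shock} show that
\begin{equation}\label{rho}
\begin{gathered}
|U^S_x|+|U^S_{xx}|\le C\beta,\qquad \beta\le C(u_m-u^S),\qquad
\int\beta\,dx=\dS,\\
\rho\le C\delta^2,\qquad \int\rho\,dx=\delta .
\end{gathered}
\end{equation}
If $\dS=0$, we take $U^S=U_m$, $\sigma=\lambda_3(U_m)$ and $X=0$, and all terms
containing $\beta$ or $\dot X$ are absent.

\section{Proof of the main results}

\subsection{Construction of the shift}

Let $U$ be a strong solution on $[0,T]$. We define
\[
\bar U=(\bar p,\bar u,\bar s)=U^R+U^S-U_m,\qquad (W,\psi,\zeta)=U-\bar U,
\]
where the shift solves
\begin{equation}\label{shift}
\dot X=\frac{\Gamma}{\dS}\int\beta\psi\,dx,\qquad X(0)=0 .
\end{equation}
The right-hand side is bounded, continuous in $(t,X)$ and Lipschitz in $X$. So
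\eqref{shift} has a unique solution $X\in C^1([0,T])$, and
\begin{equation}\label{Xdot}
|\dot X|\le\Gamma\|\psi\|_{L^\infty},\qquad
\|\beta^{1/2}\dot X\|\le\Gamma\|\beta^{1/2}\psi\| .
\end{equation}
By \eqref{sys}, we have $W_t,\zeta_t\in L^1_TH^1$ and $\psi_t\in L^2_TL^2$.
This regularity is enough for all the computations below.

\subsection{A priori estimates}

With
\[
Z(x)=|\zeta(0,x)|+|\zeta_x(0,x)|+\int_0^T(|\zeta_t|+|\zeta_{tx}|)(t,x)\,dt,
\]
we introduce
\begin{align*}
N(T)={}&\|(W,\psi)\|_{L^\infty_TH^1}+\|W_x\|_{L^2_TL^2}+\|\psi_x\|_{L^2_TH^1}\\
&+\|\rho^{1/2}W\|_{L^2_TL^2}+\|\beta^{1/2}\psi\|_{L^2_TL^2}+\|Z\| .
\end{align*}
This is a continuous function of $T$, and $N(0)\le CN_0$, where
$N_0=\|(W,\psi,\zeta)(0)\|_{H^1}$. Since $|\zeta|+|\zeta_x|\le Z$ on $[0,T]$,
it follows from \eqref{rho} that
\begin{equation}\label{small}
\|V(t)-U_-\|_{L^\infty}+\|V_x(t)\|\le C(N(T)+\delta)
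\qquad\text{for }V\in\{U,\bar U\},\ t\le T .
\end{equation}

\begin{proposition}\label{prop}
There are $\varepsilon_1\in(0,1)$ and $C_0>0$ such that every strong solution
on $[0,T]$ with $N(T)+\delta\le\varepsilon_1$ satisfies
\[
N(T)\le C_0(N_0+\delta^{1/2}).
\]
\end{proposition}

\subsection{Global existence and nonlinear stability}

Local existence in such classes is standard (compare \cite{LX}). We include the
version we need.

\begin{lemma}\label{lem:local}
There are $\varepsilon_2,T_0>0$ such that, if
$\|U_0-U_-\|_{L^\infty}+\|U_{0x}\|\le\varepsilon_2$, then there is a strong
solution on $[0,T_0]$. Any two strong solutions with these data agree for a
positive time.
\end{lemma}

\begin{proof}
Let $T\le1$ and $Y=C([0,T];L^2)\cap L^2_TH^1$. For $y\in Y$, which stands for
$u_x$, define $v$ and $p$ by
\[
v=v_0+\int_0^ty\,d\tau,\qquad
pv^\gamma=p_0v_0^\gamma+(\gamma-1)\int_0^tv^{\gamma-2}y^2\,d\tau .
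\]
Let $u$ solve $u_t-u_{xx}=F(y):=((v^{-1}-1)y-p)_x$ with $u(0)=u_0$. Strong
solutions correspond exactly to fixed points of the map $y\mapsto u_x$.

Since $\|y\|_{L^4_TL^\infty}\le C\|y\|_Y$, we have
\[
\|y\|_{L^1_TH^1}\le T^{1/2}\|y\|_Y,\qquad
\|y_1y_2\|_{L^1_TH^1}\le CT^{1/4}\|y_1\|_Y\|y_2\|_Y .
\]
Fix a ball $\|y\|_Y\le B$ and let $T$ be small depending on $B$. On this ball,
the map $y\mapsto(v-v_0,p-p_0)\in C([0,T];H^1)$ vanishes at $0$ and has
Lipschitz constant $C_BT^{1/4}$. Hence $F$, with values in $L^2_TL^2$, has
Lipschitz constant $C\varepsilon_2+C_BT^{1/4}$, and
$\|F(0)\|_{L^2_TL^2}\le\varepsilon_2$. The energy estimate for the heat
equation is $\|u_x\|_Y\le C(\|u_{0x}\|+\|F\|_{L^2_TL^2})$. So $y\mapsto u_x$ is
a contraction of the unit ball if $\varepsilon_2$ and $T=T_0$ are small. Any two
strong solutions lie in a common ball, on which the Lipschitz constant of this
map is less than $1$ for small $T$.
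\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem:rare}(3), \eqref{logistic} and \eqref{rho}, we have
$N_0\le C(\varepsilon+\delta^{1/2})$. Decrease $\varepsilon_1$ so that, by
\eqref{small}, Lemma \ref{lem:local} applies to $U(T)$ whenever
$N(T)+\delta\le\varepsilon_1$. Then choose $\varepsilon_0$ and $\delta_0$ so
that both $N(0)+\delta$ and $C_0(N_0+\delta^{1/2})+\delta$ are at most
$\varepsilon_1/2$. By Proposition \ref{prop}, the continuous function
$N(T)+\delta$ never reaches $\varepsilon_1$. The solution therefore extends
uniquely to all times, in steps of length $T_0$, and
\begin{equation}\label{global}
\sup_{T>0}N(T)\le C(\varepsilon+\delta^{1/2}).
\end{equation}

We have $\bar U-\widetilde U=U^R-U^r$ and $\bar s=\widetilde s$. So (i) and
(iii) follow from \eqref{global}, \eqref{small} and Lemma \ref{lem:rare}(3).
The difference $U^R-U^r$ belongs to $C((0,\infty);H^1)$, because $U^r$ is a
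Lipschitz function of $x/t$ with compactly supported derivative. Also
$u_{xx}-u^S_{xx}=\psi_{xx}+u^R_{xx}$, and $\|u^R_{xx}\|\le C\ell(t)$ is square
integrable in time. This proves the two regularity statements.

Finally, \eqref{global} shows that
\[
\|(W,\psi)\|_{L^\infty}^4\le C\|(W,\psi)\|^2\|(W,\psi)_x\|^2\in L^1(0,\infty).
\]
By \eqref{sys} and \eqref{small},
$\|U_t\|+\|\bar U_t\|\le C(1+\|\psi_x\|_{H^1})$. Thus $t\mapsto(W,\psi)(t)$ is
uniformly continuous in $L^2$. It is bounded in $H^1$, so it is uniformly
continuous in $L^\infty$ too. Therefore $\|(W,\psi)(t)\|_{L^\infty}\to0$. Now
(ii) follows from Lemma \ref{lem:rare}(3), and (iv) follows from \eqref{Xdot}.
\end{proof}

\section{Relative energy estimates}

In this section and the next, we assume the hypotheses of Proposition
\ref{prop} and write
\[
N=N(T),\qquad \nu=N+\delta,\qquad \E=N_0^2+\delta+\delta^{1/2}N+N^3 .
\]
Our aim is to show that $N^2\le C\E$. We begin with the terms of lowest order.

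\begin{lemma}\label{lem:L2}
It holds that
\[
\|(W,\psi)\|_{L^\infty_TL^2}^2+\|\psi_x\|_{L^2_TL^2}^2
+\|\rho^{1/2}W\|_{L^2_TL^2}^2+\|\beta^{1/2}\psi\|_{L^2_TL^2}^2\le C\E .
\]
\end{lemma}

By \eqref{Xdot} and \eqref{small}, the quantities $v$, $\gamma p$,
$\gamma\bar p$ and $\sigma+\dot X$ all equal $1+O(\nu)$. In particular,
$\partial_tu^S=(\sigma+\dot X)\beta\ge\beta/2$. Since also $v^R_t=u^R_x$,
integration in time gives
\begin{equation}\label{cross}
\int_0^T\rho(t,x)\,dt\le C\delta\qquad\text{for every }x\in\R .
\end{equation}
As $|\zeta|+|\zeta_x|\le Z(x)$, it follows that
\begin{equation}\label{zetaweight}
\|\rho^{1/2}(|\zeta|+|\zeta_x|)\|_{L^2_TL^2}\le C\delta^{1/2}\|Z\|
\le C\delta^{1/2}N .
\end{equation}

\subsection{Wave interaction estimates}

Put $\bar v=v(\bar p,\bar s)$ and $\bar q=\bar u_x/\bar v$. Adding
\eqref{euler} to the equations of the shifted shock, we get
\begin{equation}\label{bar}
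\begin{cases}
\bar p_t=-\gamma\bar p\bar q+(\gamma-1)\bar q^2-\dot Xp^S_x-R_1,\\
\bar u_t+\bar p_x=\bar q_x-\dot Xu^S_x-R_2,\\
\bar s_t=(\gamma-1)\bar q^2/\bar p-\dot Xs^S_x-R_3,
\end{cases}
\end{equation}
where
\begin{gather*}
R_1=-\gamma(\bar p\bar q-p^Sq^S-p^Rq^R)+(\gamma-1)\big(\bar q^2-(q^S)^2\big),\\
R_2=(\bar q-q^S)_x,\qquad
R_3=(\gamma-1)\big(\bar q^2/\bar p-(q^S)^2/p^S\big).
\end{gather*}

\begin{lemma}\label{lem:inter}
We have $\|(R_1,R_3)\|_{L^1_TH^1}+\|R_2\|_{L^2_TL^2}\le C\delta$ and
$\|R_2\|_{L^{4/3}_TL^1}\le C\delta^{1/2}$.
\end{lemma}

\begin{proof}
Let $J=\beta(u_m-u^R)+u^R_x(u_m-u^S)$. By \eqref{rho} and Lemma
\ref{lem:rare}(1), $\beta u^R_x+|J_x|\le CJ$. We also have
$|\bar U-U^S|\le C(u_m-u^R)$ and $|\bar U-U^R|\le C(u_m-u^S)$. Hence, for
smooth $\Phi$, the function
\[
\Phi(\bar U)\bar u_x-\Phi(U^S)u^S_x-\Phi(U^R)u^R_x
=\big(\Phi(\bar U)-\Phi(U^S)\big)u^S_x+\big(\Phi(\bar U)-\Phi(U^R)\big)u^R_x
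\]
and its $x$-derivative are $O(J)$. In the same way,
\[
\Phi(\bar U)\bar u_x^2-\Phi(U^S)(u^S_x)^2
=\big(\Phi(\bar U)-\Phi(U^S)\big)\beta^2+\Phi(\bar U)u^R_x(u^R_x-2\beta)
\]
and its $x$-derivative are $O(J+(u^R_x)^2)$. Therefore
\[
|(R_1,R_3)|+|(R_1,R_3)_x|\le C\big(J+(u^R_x)^2\big),\qquad
|R_2|\le CJ+|q^R_x| .
\]

We split the integral of $J$ at $x=0$ and use the monotonicity of both waves.
Since $\sigma t+X\ge t/2$, Lemma \ref{lem:rare}(2) and \eqref{logistic} give
\[
\|J\|_{L^1}\le2\dR(u_m-u^S)|_{x=0}+2\dS(u_m-u^R)|_{x=0}
\le C\dR\dS\big(e^{-c\dS t}+e^{-c\dR t}\big).
\]
The right-hand side has norm at most $C\delta$ in $L^j(0,\infty)$ for
$1\le j\le2$. Moreover $\|J\|\le C\|J\|_{L^1}$, because
$\|J\|_{L^\infty}\le\|J_x\|_{L^1}$. By Lemma \ref{lem:rare}(1),
\[
\|(u^R_x)^2\|\le C\dR^{1/2}\ell^{3/2},\qquad
\|q^R_x\|_{L^1}+\|q^R_x\|\le C\ell .
\]
It remains to note that $\|\ell\|_{L^j(0,\infty)}=C_j\dR^{2-2/j}$ for $j>1$, and
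to take $j=3/2$, $2$ and $4/3$.
\end{proof}

\subsection{The perturbation equations}

Let $r=q-\bar q$. Subtracting \eqref{bar} from \eqref{sys}, we obtain
\begin{align}
W_t&=-\gamma pr-\gamma\bar qW+(\gamma-1)(r^2+2\bar qr)+\dot Xp^S_x+R_1,
\label{eqW}\\
\psi_t+W_x&=r_x+\dot Xu^S_x+R_2,\label{eqpsi}\\
\zeta_t&=\frac{\gamma-1}{p}\Big(r^2+2\bar qr-\frac{\bar q^2W}{\bar p}\Big)
+\dot Xs^S_x+R_3 .\label{eqzeta}
\end{align}
Observe that $|\bar q|+|\bar q_x|\le C\rho$. Also, by \eqref{small}, for smooth
$\Phi$ and $V\in\{U,\bar U\}$,
\begin{equation}\label{mult}
\|(\Phi(V)-\Phi(U_-))\varphi\|_{H^1}\le C\nu\|\varphi\|_{H^1}
\qquad\text{for all }\varphi\in H^1 .
\end{equation}

\begin{lemma}\label{lem:lower}
It holds that
\[
\|r-\psi_x\|_{L^2_TH^1}+\|\bar qW\|_{L^2_TH^1}+\|\dot XU^S_x\|_{L^2_TH^1}
\le C\nu N .
\]
Consequently, $\|r\|_{L^2_TH^1}\le CN$ and $\|r^2\|_{L^1_TH^1}\le CN^2$.
\end{lemma}

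\begin{proof}
Write $r-\psi_x=(v^{-1}-1)\psi_x+\bar u_x(v^{-1}-\bar v^{-1})$. The first term
is handled by \eqref{mult}. The second term, the function $\bar qW$, and their
$x$-derivatives are bounded by $C\rho(|W|+|W_x|+|\zeta|+|\zeta_x|)$. By
\eqref{zetaweight} and $\rho\le C\delta^2$, this has norm at most $C\delta N$ in
$L^2_TL^2$. Next, \eqref{rho} and \eqref{Xdot} give
$\|\dot XU^S_x\|_{H^1}\le C\delta\|\beta^{1/2}\psi\|$. The bound for $r^2$ holds
because $H^1$ is an algebra.
\end{proof}

\subsection{Relative energy method}

Let $z=p/\bar p$, and define
\[
\eta=\frac{\psi^2}2+v\bar p\,G(z),\qquad
G(z)=1+\frac{z-\gamma z^{1/\gamma}}{\gamma-1}.
\]
Then $G(1)=G'(1)=0$ and $G''(1)=1/\gamma$, so that
\begin{equation}\label{eta}
\eta=\tfrac12\big(1+O(\nu)\big)(\psi^2+W^2).
\end{equation}

We call a function \emph{negligible} if its norm in $L^1_TL^1$ is at most
$C\E$, and we write $f\simeq g$ when $f-g$ is negligible. The following are
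negligible:
\begin{equation}\label{negl}
\begin{gathered}
\nu(\psi_x^2+\rho W^2+\beta\psi^2+\beta\dot X^2),\qquad Wr^2,\qquad
(\rho|W|+\beta|\psi|)r,\qquad \psi_x(r-\psi_x),\\
\rho\zeta W,\qquad WR_1,\qquad \psi R_2 .
\end{gathered}
\end{equation}
Indeed, those in the first line have norm at most $C\nu N^2$, by \eqref{rho},
\eqref{Xdot} and Lemma \ref{lem:lower}. Those in the second line have norm at
most $C\delta^{1/2}N$, by \eqref{zetaweight} and Lemma \ref{lem:inter}. For the
last one we use $\|\psi\|_{L^4_TL^\infty}\le CN$, which follows from
$\|\psi\|_{L^\infty}^2\le\|\psi\|\|\psi_x\|$.

\begin{lemma}\label{lem:identity}
It holds that
\[
\eta_t+\big(\psi(W-r)\big)_x+\psi_x^2+\frac\Gamma2(u^R_x-\beta)W^2
+\dot X\beta(\psi+W)\simeq0 .
\]
\end{lemma}

\begin{proof}
The function $G$ satisfies $G-\gamma zG'=1-z$ and $G-zG'=1-z^{1/\gamma}$. Put
$k=v(z^{1/\gamma}-1)$. Using $v_t=u_x$ and
$vp_t=-\gamma pu_x+(\gamma-1)vq^2$, we find
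\[
(v\bar pG)_t=u_x\bar pG+G'vp_t+v\bar p_t(G-zG')
=-Wu_x+(\gamma-1)vG'q^2-k\bar p_t .
\]
With the first equation of \eqref{bar}, this becomes
\begin{equation}\label{exact}
(v\bar pG)_t=-W\psi_x-\bar u_x\Big(W-\frac{\gamma\bar pk}{\bar v}\Big)
+(\gamma-1)(vG'q^2-k\bar q^2)+k\dot Xp^S_x+kR_1 .
\end{equation}
Since $v=\bar ve^{\zeta/\gamma}z^{-1/\gamma}$, Taylor's formula gives
\[
W-\frac{\gamma\bar pk}{\bar v}
=W-\gamma\bar pe^{\zeta/\gamma}(1-z^{-1/\gamma})
=\frac\Gamma2W^2+O(\nu W^2+|\zeta W|).
\]
Both $k$ and $vG'$ equal $vW/(\gamma\bar p)+O(W^2)$. Hence $k=(1+O(\nu))W$ and
\[
vG'q^2-k\bar q^2=vG'(r^2+2\bar qr)+(vG'-k)\bar q^2
=O(|W|r^2+\rho|Wr|+\rho^2W^2).
\]
Finally, $p^S_x=-(1+O(\delta))\beta$ by Lemma \ref{lem:shock}. In view of
\eqref{negl}, identity \eqref{exact} reduces to
\[
(v\bar pG)_t\simeq-W\psi_x-\frac\Gamma2\bar u_xW^2-\dot X\beta W .
\]
On the other hand, \eqref{eqpsi} and \eqref{negl} give
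\[
(\psi^2/2)_t\simeq-\psi W_x+(\psi r)_x-\psi_x^2-\dot X\beta\psi .
\]
We add the two relations and recall that $\bar u_x=u^R_x-\beta$.
\end{proof}

\subsection{Leading order estimates}

The compressive term $-\frac\Gamma2\beta W^2$ has the wrong sign. It is
controlled by the Poincar\'e-type inequality of Kang and Vasseur
\cite[Lemma 2.9]{KV}, which takes the following form for the profile
\eqref{logistic}.

\begin{lemma}\label{lem:poincare}
If $\dS>0$ and $\varphi\in H^1(\R)$, then
\[
\Gamma\int\beta\varphi^2dx
\le\|\varphi_x\|^2+\frac\Gamma{\dS}\Big(\int\beta\varphi\,dx\Big)^2 .
\]
\end{lemma}

\begin{proof}
Use $y=(u_m-u^S)/\dS\in(0,1)$ as the variable. By \eqref{logistic},
$y_x=\beta/\dS=\frac\Gamma2\dS\,y(1-y)$. The Cauchy-Schwarz inequality and
Fubini's theorem give
\begin{align*}
\int_0^1\varphi^2dy-\Big(\int_0^1\varphi\,dy\Big)^2
&=\iint_{y_1<y_2}\big(\varphi(y_2)-\varphi(y_1)\big)^2dy_1dy_2\\
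&\le\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}\varphi_y^2\,dy\,dy_1dy_2\\
&=\frac12\int_0^1y(1-y)\varphi_y^2\,dy=\frac{\|\varphi_x\|^2}{\Gamma\dS}.
\end{align*}
Multiplying by $\Gamma\dS$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Consider the weight $a=1+5\Gamma(u_m-u^S)$. It satisfies $a=1+O(\delta)$,
$a_x=5\Gamma\beta$ and $a_t=-(\sigma+\dot X)a_x$. With $\omega=W-\psi$, we get
from \eqref{eta} and \eqref{negl} that
\[
a_t\eta+a_x\psi(W-r)\simeq5\Gamma\beta\Big(\psi W-\frac{\psi^2+W^2}2\Big)
=-\frac{5\Gamma}2\beta\omega^2 .
\]
Multiply the relation of Lemma \ref{lem:identity} by $a$. In its last three
terms, replacing $a$ by $1$ makes a negligible error. Integrating over
$[0,t]\times\R$, for any $t\le T$, we obtain
\begin{equation}\label{basic}
\int a\eta(t)\,dx+\int_0^t\Big(\frac\Gamma2\int u^R_xW^2dx+Q\Big)d\tau\le C\E,
\end{equation}
where
\[
Q=\|\psi_x\|^2+\int\beta\Big(\frac{5\Gamma}2\omega^2-\frac\Gamma2W^2
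+\dot X(2\psi+\omega)\Big)dx .
\]
By \eqref{shift}, $\int\beta\psi\,dx=\dS\dot X/\Gamma$. Young's inequality and
Lemma \ref{lem:poincare} therefore give
\begin{gather*}
\int\beta\dot X(2\psi+\omega)\,dx
\ge\frac{\dS\dot X^2}\Gamma-\frac\Gamma4\int\beta\omega^2dx,\\
\frac34\|\psi_x\|^2\ge\frac{3\Gamma}4\int\beta\psi^2dx
-\frac34\,\frac{\dS\dot X^2}{\Gamma}.
\end{gather*}
Since $W^2\le\frac43\psi^2+4\omega^2$, we conclude that
\[
Q\ge\frac14\|\psi_x\|^2+\frac\Gamma{12}\int\beta\psi^2dx
+\frac\Gamma4\int\beta\omega^2dx
\ge c\Big(\|\psi_x\|^2+\int\beta(\psi^2+W^2)\,dx\Big).
\]
The lemma now follows from \eqref{basic} and \eqref{eta}.
\end{proof}

\section{Proof of Proposition \ref{prop}}

\subsection{Estimates for the first-order derivatives}

\begin{lemma}\label{lem:H1}
It holds that
$\|(W_x,\psi_x)\|_{L^\infty_TL^2}^2+\|(W_x,\psi_{xx})\|_{L^2_TL^2}^2\le C\E$.
\end{lemma}

\begin{proof}
We write \eqref{eqW} and \eqref{eqpsi} as
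\begin{equation}\label{linear}
W_t+\psi_x=g=g_1+g_2,\qquad \psi_t+W_x-\psi_{xx}=f,
\end{equation}
where
\begin{align*}
f&=(r-\psi_x)_x+\dot Xu^S_x+R_2,\\
g_1&=(\psi_x-r)+(1-\gamma p)r-\gamma\bar qW+2(\gamma-1)\bar qr+\dot Xp^S_x,\\
g_2&=(\gamma-1)r^2+R_1 .
\end{align*}
By \eqref{mult} and Lemmas \ref{lem:inter} and \ref{lem:lower},
\begin{equation}\label{sources}
\|f\|_{L^2_TL^2}+\|g_1\|_{L^2_TH^1}+\|g_2\|_{L^1_TH^1}\le C(N^2+\delta).
\end{equation}

Eliminating $\psi_{xx}$ from \eqref{linear} gives
$(W_x+\psi)_t+W_x=f+g_x$. We multiply this by $W_x$ and use
$\int\psi W_{xt}\,dx=\int\psi_x(\psi_x-g)\,dx$. We also multiply the second
equation of \eqref{linear} by $-\psi_{xx}$. The results are
\begin{align*}
\frac d{dt}\int\Big(\frac{W_x^2}2+\psi W_x\Big)dx+\|W_x\|^2
&=\|\psi_x\|^2+\int\big((f+g_x)W_x-g\psi_x\big)dx,\\
\frac d{dt}\|\psi_x\|^2+\|\psi_{xx}\|^2&\le\|f-W_x\|^2 .
\end{align*}
The norms of $W_x$ and $\psi_x$ in $L^2_TL^2$ and in $L^\infty_TL^2$ are at
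most $N$. So, by \eqref{sources}, the last integral in the first line
contributes at most $CN(N^2+\delta)\le C\E$ after integration in time. Since
$\frac12W_x^2+\psi W_x\ge\frac14W_x^2-\psi^2$, the first line and Lemma
\ref{lem:L2} give the bounds for $W_x$. The second line then gives the bounds
for $\psi_x$ and $\psi_{xx}$.
\end{proof}

\subsection{Estimates for the entropy}

\begin{lemma}\label{lem:Z}
It holds that $\|Z\|^2\le C\E$.
\end{lemma}

\begin{proof}
Equation \eqref{eqzeta} reads $\zeta_t=h_1+h_2$, with
\[
h_1=(\gamma-1)\frac{r^2}p+R_3,\qquad h_2=\bar q\chi+\dot Xs^S_x,\qquad
\chi=\frac{\gamma-1}p\Big(2r-\frac{\bar qW}{\bar p}\Big).
\]
By \eqref{mult} and Lemmas \ref{lem:inter} and \ref{lem:lower},
\[
\|h_1\|_{L^1_TH^1}\le C(N^2+\delta),\qquad \|\chi\|_{L^2_TH^1}\le CN .
\]
Minkowski's inequality shows that $h_1$ contributes at most $C(N^2+\delta)$ to
$\|Z\|$. Next,
\[
|h_2|+|h_{2x}|\le C\rho^{1/2}H,\qquad H=|\chi|+|\chi_x|+\beta^{1/2}|\dot X|,
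\]
and $\|H\|_{L^2_TL^2}\le CN$ by \eqref{Xdot}. For fixed $x$, the Cauchy-Schwarz
inequality and \eqref{cross} give
\[
\Big(\int_0^T(|h_2|+|h_{2x}|)\,dt\Big)^2\le C\delta\int_0^TH^2dt .
\]
Integrating in $x$, we conclude that
$\|Z\|^2\le C(N_0^2+N^4+\delta^2+\delta N^2)\le C\E$.
\end{proof}

\subsection{Conclusion}

Lemmas \ref{lem:L2}, \ref{lem:H1} and \ref{lem:Z} cover every term of $N$.
Therefore
\[
N^2\le C\big(N_0^2+\delta+\delta^{1/2}N+N^3\big).
\]
We have $C\delta^{1/2}N\le N^2/4+C^2\delta$, and $CN^3\le N^2/4$ if
$\varepsilon_1$ is small. Hence $N\le C_0(N_0+\delta^{1/2})$. This proves
Proposition \ref{prop}, and with it Theorem \ref{thm}.\qed

\end{document}
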